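\documentclass[english]{article}
\usepackage{amssymb,amsmath,babel}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Two-sided heat kernel estimates for elliptic operators with unbounded diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain matching upper and lower bounds for the heat kernel of $m(x)(1+|x|^\alpha)\Delta$ in $\R^N$, $N\ge3$, for every $\alpha>0$, and we determine the constant in the Gaussian factor.
\end{abstract}

\section{Introduction and preliminary results}

The subject of this paper is the heat kernel of
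$$L=a(x)\Delta,\qquad a(x)=m(x)(1+|x|^\alpha),$$
in $\R^N$, where $N\ge3$, $\alpha>0$ and $m$ is measurable with $0<\inf m\le\sup m<\infty$. We denote by $p_\mu(x,y,t)$ the kernel with respect to $d\mu=dx/a$. The kernel with respect to $dx$ is $p_\mu/a(y)$. We write $\jb x=(1+|x|^2)^{1/2}$.

For locally H\"older continuous $m$, Metafune and Spina \cite{MS} proved that
\begin{align}
p_\mu&\le Ct^{-\frac N2}(\jb x\jb y)^{-\frac{\alpha(N-2)}4}&&(\alpha\le4,\ t>0),\label{ms1}\\
p_\mu&\le Ct^{-\max\{\frac N2,\frac{N+\alpha-4}{\alpha-2}\}}(\jb x\jb y)^{2-N}&&(\alpha>2,\ t\le1).\label{ms2}
\end{align}
Upper bounds of product type were later found for operators with potential and drift terms, see \cite{LR,CRT,BRT,CKPR}.

Two-sided bounds, with unspecified constants in the exponential, are available in some neighbouring situations. For $\alpha<2$ they follow from the stability theorem of Grigor'yan and Saloff-Coste \cite{GS}, and we do not claim that case of Theorem \ref{main} as new. Operators with power singularities are treated in \cite{FMT,MNS}. For $\alpha=2$, one particular $m$ leads to the cigar manifold studied in \cite{BGV}, and related Schr\"odinger operators on parabolic manifolds are considered in \cite{GMS}. We know of no two-sided bounds for $L$ when $\alpha>2$, and of no uniform lower bound with the correct Gaussian constant.

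Let $d$ be the intrinsic distance of $L$, described in (\ref{dist}) below, and put
$$\rho(x)=\jb x^{1-\frac\alpha2},\qquad \gamma=(N-2)\frac{\min\{\alpha,4-\alpha\}}{|\alpha-2|}\quad(\gamma=0\text{ if }\alpha=2),$$
$$\Phi(x,t)=\jb x^{-\frac{\alpha(N-2)}4}\Big(1+\frac{\sqrt t}{\rho(x)}\Big)^{-\frac\gamma2},\qquad G=t^{-\frac N2}\Phi(x,t)\Phi(y,t),\qquad D=\frac{d(x,y)}{\sqrt t}.$$
For $L=(1+|x|^\alpha)\Delta$ we shall prove that
\begin{equation}\label{model}
C^{-1}(1+D)^{-C}\le\frac{p_\mu(x,y,t)}{G\,e^{-d(x,y)^2/4t}}\le C(1+D)^{C}
\end{equation}
for $t\le1$, and for all $t$ if $\alpha<2$. For $t\ge1$ and $\alpha>2$ the kernel is comparable to $e^{\lambda_1t}(\jb x\jb y)^{2-N}$, where $\lambda_1=\sup\sigma(L)$. For $t\ge1$ and $\alpha=2$, (\ref{model}) holds with $G$ replaced by
$$t^{-\frac12}e^{-\frac{(N-2)^2}4t}\prod_{z=x,y}\jb z^{\frac{2-N}2}\frac{s(z)}{s(z)+\sqrt t},\qquad s(z)=1+\log\jb z.$$

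For arbitrary measurable $m$ the upper bound in (\ref{model}) is unchanged, and the lower bound holds with $e^{-CD^2}$ (Theorem \ref{main}). The constant $1/4$ is recovered, up to any $\eps>0$, if $m$ oscillates slowly. It is not the right constant for every smooth $m$ (Theorem \ref{sharp}).

In one range, $\alpha=2$ and $t\to\infty$, we do not cover all $m$. There we assume that $m$ tends to a limit at the rate $(\log|x|)^{-2-\delta}$, and we find three possible behaviours (Theorem \ref{crit}). This classification is false for $\delta=0$ (Remark \ref{examples}).

The letters $c,C$ denote positive constants independent of $x,y,t$, and $f\asymp g$ means $cg\le f\le Cg$. We set $I=(0,\infty)$ if $\alpha<2$ and $I=(0,T]$ if $\alpha\ge2$, where $T<\infty$ is arbitrary but fixed.

\subsection{The operator and its intrinsic distance}

As in \cite{MS}, $L$ is the self-adjoint operator in $L^2_\mu$ associated with the closure of $\int|\nabla u|^2dx$, first defined on compactly supported Lipschitz functions. Its semigroup $T(t)$ is positive. By local parabolic regularity the kernel is continuous. The intrinsic distance is
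$$d(x,y)=\sup\{\psi(x)-\psi(y):\ \psi\in{\rm Lip}_{loc}(\R^N),\ a|\nabla\psi|^2\le1\text{ a.e.}\}.$$
For continuous $m$ it is the distance of the metric $g=a^{-1}dx^2$.

If $\alpha\le2$, let $X=\R^N$, $o=0$ and $\ell(x)=\int_0^{|x|}\jb r^{-\alpha/2}dr$. If $\alpha>2$, let $X=\R^N\cup\{\infty\}$, $o=\infty$ and $\ell(x)=c\int_{|x|}^\infty\jb r^{-\alpha/2}dr$, normalized by $\ell(0)=\pi$. With $\theta=x/|x|$ we have
$$g\asymp g_0=d\ell^2+f(\ell)^2d\theta^2,\qquad f(\ell)=\begin{cases}\ell&\alpha<2,\\ \tanh\ell&\alpha=2,\\ \sin\ell&\alpha>2.\end{cases}$$
Thus $(X,g_0)$ is Euclidean space, the cigar or the round sphere, and it has nonnegative curvature. In the three cases we have, respectively, $\rho\asymp1+\ell$, $s\asymp1+\ell$ and $\rho\asymp\ell$. The compactification is a geometric form of the Kelvin transform, which exchanges $\alpha$ and $4-\alpha$, see \cite{MOSS}. Explicitly, for $|x|\ge|y|$,
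\begin{equation}\label{dist}
d(x,y)\asymp\frac{|x-y|}{\jb x}\max\{\rho(x),\rho(y)\}\quad(\alpha\ne2),\qquad d(x,y)\asymp\log\Big(1+\frac{|x-y|}{\jb y}\Big)\quad(\alpha=2).
\end{equation}
Indeed, if $|x-y|\le\jb x/2$, all these quantities are comparable to $|x-y|\jb x^{-\alpha/2}$. Otherwise every curve from $x$ to $y$ has length at least $c\max\{\rho(x),\rho(y),|\ell(x)-\ell(y)|\}$, and an arc followed by a radial segment attains this up to a constant.

\subsection{Ground state transforms}

We recall Sturm's form of the theorem of Grigor'yan and Saloff-Coste, see \cite{St2,St3} and, for manifolds, \cite[Chapter 5]{SC}.

\begin{teo}\label{sturm}
Let $\mathcal E$ be a strongly local regular Dirichlet form on $L^2(X,\nu)$ whose intrinsic distance $d$ is complete and induces the topology of $X$. Then $X$ is geodesic. Assume that $v(x,r)=\nu(B(x,r))$ is doubling and that, for all balls and all $u$ in the form domain,
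$$\inf_{c\in\R}\int_{B(x,r)}|u-c|^2d\nu\le Cr^2\int_{B(x,Cr)}d\mathcal E(u,u).$$
Then the heat kernel $q$ is continuous and, with $\Gamma=(v(x,\sqrt t)v(y,\sqrt t))^{-1/2}$,
\begin{equation}\label{gauss}
c\,\Gamma e^{-CD^2}\le q(x,y,t)\le C\,\Gamma(1+D)^Ce^{-D^2/4}\qquad(t>0).
\end{equation}
Positive solutions of the heat equation in $X\times(0,\infty)$ satisfy, for $t_1<t_2$,
\begin{equation}\label{harnack}
u(z_1,t_1)\le u(z_2,t_2)\exp\Big(C\frac{t_2}{t_1}+C\frac{d(z_1,z_2)^2}{t_2-t_1}\Big).
\end{equation}
\end{teo}

By doubling, $\Gamma$ and $1/v(y,\sqrt t)$ differ at most by a factor $C(1+D)^C$. We use this without comment.

\begin{defi}
A positive function $h\in\bigcap_{p<\infty}W^{2,p}_{loc}(\R^N)$ is admissible if $V=Lh/h$ is bounded and
$$h\asymp1\ \ (\alpha<2),\qquad h\asymp\jb x^{\frac{2-N}2}s^b\text{ for some }b>-\tfrac12\ \ (\alpha=2),\qquad h\asymp\jb x^{2-N}\ \ (\alpha>2).$$
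\end{defi}

For admissible $h$ let $d\nu=h^2d\mu$, and let $\mathcal E$ be the closure in $L^2_\nu$ of $\int|\nabla u|^2h^2dx$ on ${\rm Lip}_c(\R^N)$. Let $L_h$, $Q(t)$ and $q$ be its generator, semigroup and kernel. Integration by parts gives $\int|\nabla(hu)|^2dx=\mathcal E(u,u)-\int Vu^2d\nu$, that is, $h^{-1}Lh=L_h+V$. By Trotter's formula,
\begin{equation}\label{doob}
e^{t\inf V}q(x,y,t)\le\frac{p_\mu(x,y,t)}{h(x)h(y)}\le e^{t\sup V}q(x,y,t).
\end{equation}

\begin{prop}\label{prop}
If $h$ is admissible, then $\mathcal E$ satisfies on $X$ the hypotheses of Theorem \ref{sturm}, its intrinsic distance is $d$, and
$$v(x,r)\asymp r^N(r+\rho(x))^\gamma\quad(\alpha\ne2,\ r^2\in I),\qquad v(x,r)\asymp\min\{r^N,r\}(r+s(x))^{2b}\quad(\alpha=2).$$
In particular $h(x)h(y)\Gamma\asymp G$ for $t\in I$.
\end{prop}
{\sc Proof.} We have $d\nu=W\,d{\rm vol}_g$ and $\mathcal E(u,u)=\int|\nabla_gu|_g^2\,d\nu$, where $W=h^2a^{N/2-1}$. Moreover $W\asymp\rho^\gamma$ if $\alpha\ne2$ and $W\asymp s^{2b}$ if $\alpha=2$. For $\alpha>2$,
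$$N+\gamma=\frac{2(N+\alpha-4)}{\alpha-2}>2 .$$
The volume estimates, doubling and the Poincar\'e inequality for Lipschitz functions therefore follow from Proposition \ref{poincare} in the Appendix.

If $\alpha>2$, a cut-off function which vanishes for $\ell\le\eps$ and equals $1$ for $\ell\ge2\eps$ has energy $O(\eps^{N+\gamma-2})\to0$. Hence, for every $\alpha$, the compactly supported $g_0$-Lipschitz functions on $X$ belong to the domain of $\mathcal E$ and form a core. Thus $\mathcal E$ is regular and strongly local on $X$, and the Poincar\'e inequality extends to its domain. The condition $d\mathcal E(\psi,\psi)\le d\nu$ reads $a|\nabla\psi|^2\le1$. So the intrinsic distance is $d$, which is equivalent to the distance of $g_0$. The last assertion follows from the volume estimates and the form of $W$. \qed

\section{Kernel estimates}

\subsection{Two-sided bounds for measurable $m$}

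\begin{teo}\label{main}
For all $x,y\in\R^N$ and $t\in I$,
$$c\,G\,e^{-CD^2}\le p_\mu(x,y,t)\le C\,G\,(1+D)^Ce^{-D^2/4}.$$
If $\alpha>2$ and $t\ge1$, then $p_\mu(x,y,t)\asymp e^{\lambda_1t}\jb x^{2-N}\jb y^{2-N}$.
\end{teo}
{\sc Proof.} If $\alpha<2$, take $h=1$, so that $V=0$. Otherwise let $h$ be smooth, positive and, for $|x|\ge1$, equal to $|x|^{(2-N)/2}$ if $\alpha=2$ and to $|x|^{2-N}$ if $\alpha>2$. This $h$ is admissible; in the second case $V$ has compact support. The first assertion now follows from (\ref{gauss}), (\ref{doob}) and Proposition \ref{prop}.

If $\alpha>2$, then $d$ is bounded, so $p_\mu(x,y,1)\asymp h(x)h(y)$. Since $h\in L^2_\mu$, $T(1)$ is compact and positivity improving. Its positive eigenfunction satisfies $\phi=e^{-\lambda_1}T(1)\phi\asymp h$. Applying $T(t-1)$ to $p_\mu(\cdot,y,1)\asymp\phi(\cdot)\phi(y)$ gives the second assertion. \qed

\subsection{The constant in the Gaussian factor}

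We say that $m$ \emph{oscillates slowly} if $\sup\{|m(x)-m(y)|:|x-y|\le\delta\jb x\}\to0$ as $\delta\to0$. Every continuous $m$ with a limit at infinity has this property.

\begin{teo}\label{sharp}
Let $t\in I$.
\begin{itemize}
\item[(i)] If $m$ oscillates slowly, then $p_\mu\ge c_\eps G\,e^{-(1+\eps)D^2/4}$ for every $\eps>0$.
\item[(ii)] Assume that $m\equiv1$, or that $\alpha\ne2$, $m\in C(\R^N)\cap C^\infty(\R^N\setminus\{0\})$ and $|x||\nabla m|+|x|^2|\nabla^2m|$ is bounded. Then (\ref{model}) holds.
\item[(iii)] For $m=(1+\frac12\cos|x|)^{-1}$ and any $\alpha>0$, the conclusion of (i) is false for small $\eps$.
\end{itemize}
\end{teo}

The proof of (i) combines the classical chain argument with a moving barrier of Krylov--Safonov type.

\begin{lem}\label{barrier}
Let $n\ge1$, $\xi\in\R^n$, $0<\eta\le\frac12$, $\omega=(\frac14+2\eta)|\xi|^2+2(n+1)^2+2$ and
$$w(z,t)=e^{-\xi\cdot\zeta/2-\omega t}(1-|\zeta|^2)_+^2,\qquad\zeta=z-t\xi.$$
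If $|A-1|\le\eta$ and $|P|\le1$, then $Aw_t\le\Delta w+Pw$ a.e. Moreover $w(\cdot,0)\le e^{|\xi|/2}\one_{\{|z|<1\}}$ and $w(\xi,1)=e^{-\omega}$.
\end{lem}
{\sc Proof.} Put $\chi=1-|\zeta|^2$. Where $\chi>0$, the quantity $e^{\xi\cdot\zeta/2+\omega t}(\Delta w+Pw-Aw_t)$ equals
$$\big(\tfrac14|\xi|^2+P+A\omega-\tfrac A2|\xi|^2\big)\chi^2+(A-1)\xi\cdot\nabla\chi^2+\Delta\chi^2.$$
Since $\eta|\xi||\nabla\chi^2|\le|\nabla\chi|^2+\eta^2|\xi|^2\chi^2$, the sum of the last two terms is at least
$$4-4(n+1)\chi-\eta^2|\xi|^2\chi^2\ge-\big((n+1)^2+\eta^2|\xi|^2\big)\chi^2.$$
The claim follows from $1-\eta\le1/A\le2$ and the choice of $\omega$. \qed

If $w$ is a compactly supported function of this regularity and $w_t\le Lw$, then $w(t)\le T(t)w(0)$, as one sees by differentiating $T(t-\tau)w(\tau)$. The same applies to $L_h$ and $Q(t)$.
\medskip

{\sc Proof} (Theorem \ref{sharp}(i)). Take $h$ as in the proof of Theorem \ref{main}. The kernel $k=p_\mu/(h(x)h(y))$ of $S(t)=h^{-1}T(t)h$ satisfies (\ref{gauss}) for $t\in I$. We shall fix $K\ge2$ large, then $\eta$ small, then $M$ large. By Theorem \ref{main} we may assume that $D$ is large in terms of these.

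Let $n=\lceil D^2/K^2\rceil$, $\tau=t/n$ and $r=\sqrt\tau$. Choose equally spaced points $x=x_0,\dots,x_n=y$ on a minimizing geodesic of $X$. Then $r\le d(x_j,x_{j+1})\le Kr$. Put
$$B_j=B(x_j,2r),\qquad c_j=\inf_{B_j}S(\tau)\one_{B_{j+1}}.$$
By (\ref{gauss}) and doubling, $c_j\ge e^{-CK^2}$.

Call $j$ good if $\rho(x_j)\ge Mr$. For good $j$, translate $x_j$ to the origin, and rescale space by $r\sqrt{a(x_j)}\le C\jb{x_j}/M$ and time by $\tau$. The equation $u_t=Lu$ becomes $Au_t=\Delta u$ with $A=a(x_j)/a$. If $M$ is large, slow oscillation gives $|A-1|\le\eta$ and $\frac12\le h/h(x_j)\le2$ on the Euclidean ball of radius $20K$. Consequently $B_{j+1}$ contains the Euclidean unit ball centred at $x_{j+1}$, and every $z\in B_j$ satisfies $|z-x_{j+1}|\le(1+\eta)(K+2)$. Lemma \ref{barrier}, centred at $x_{j+1}$ and with $\xi=z-x_{j+1}$, yields
$$c_j\ge\exp\big(-(\tfrac14+C\eta)K^2-CK\big).$$

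At most $CM$ indices are not good. Indeed, if $\alpha\ne2$, then $\rho\ge c\,d(\cdot,o)$. So the corresponding points lie in $B(o,CMr)$, while $d(x_i,x_j)\ge|i-j|r$. If $\alpha=2$, then $\rho=1$ and $r\le K\sqrt T/D$, so all indices are good.

Finally $k(\cdot,y,\tau)\ge e^{-CK^2}/v(y,\sqrt t)$ on $B_{n-1}$. The semigroup law and $nK^2\le D^2+K^2$ give
$$k(x,y,t)\ge c_0\cdots c_{n-2}\inf_{B_{n-1}}k(\cdot,y,\tau)\ge\frac{c_{K,M}}{v(y,\sqrt t)}\exp\Big(-\Big(\frac14+C\eta+\frac CK\Big)D^2\Big).$$
This proves (i). \qed

For (ii) we integrate the Li--Yau inequality along a geodesic, with a parameter that varies from point to point. Let $Z=\{0,o\}$, $R(z)=d(z,Z)$ and $W=h^2a^{N/2-1}$.

\begin{lem}\label{LY}
Let $m$ be continuous, let $h$ be admissible, and let both be smooth away from $0$. If ${\rm Ric}_g\ge-CR^{-2}g$ and $|\nabla_g^2W|_g\le CR^{-2}W$, then for all $t>0$
$$q(x,y,t)\ge c\,\Gamma(1+D)^{-C}e^{-D^2/4}.$$
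\end{lem}
{\sc Proof.} On functions independent of $\vartheta$, $L_h$ is the Laplace--Beltrami operator of $g+W^2d\vartheta^2$ on $(\R^N\setminus\{0\})\times S^1$. The Ricci tensor of this metric is ${\rm Ric}_g-\nabla_g^2W/W$ in the horizontal directions and $-\Delta_gW/W$ in the vertical one. It is therefore bounded below by $-CR^{-2}$.

The local estimate \cite[Theorem 1.2]{LY} concerns a positive solution $u$ in a relatively compact ball of radius $2r$ on which ${\rm Ric}\ge-Cr^{-2}$. It states that, at the centre and for $1<\beta\le2$,
$$|\nabla\log u|^2-\beta\,\partial_\tau\log u\le\frac C\tau+\frac C{(\beta-1)r^2}.$$
We apply it to $u=q(\cdot,y,\cdot)$, with $r=R/4$.

We may assume $D\ge2$. Let $z(\tau)$, $0\le\tau\le t$, be a minimizing geodesic from $y$ to $x$ with speed $e=d(x,y)/t$, and let $\tau_0=e^{-2}=t/D^2$. By (\ref{gauss}), $u(z(\tau_0),\tau_0)\ge c/v(y,\sqrt t)$. Where $eR\ge1$, the choice $\beta=1+1/(eR)$ gives
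$$\frac d{d\tau}\log u(z(\tau),\tau)\ge-\frac{\beta e^2}4-\frac C\tau-\frac C{(\beta-1)R^2}\ge-\frac{e^2}4-\frac C\tau-\frac{Ce}R.$$
Since the geodesic is minimizing, for each $\lambda>0$ the set $\{\tau:R(z(\tau))\le\lambda\}$ is covered by two intervals of length $2\lambda/e$. This has two consequences. First, the set where $eR<1$ is covered by two intervals of length $2\tau_0$, and by (\ref{harnack}) crossing their parts in $[\tau_0,t]$ costs only a constant factor. Second, a dyadic decomposition gives
$$\int_{\{eR\ge1\}}\frac eR\,d\tau\le C\big(1+\log(e^2t)\big)\le C\log D.$$
Since also $\int_{\tau_0}^td\tau/\tau=2\log D$ and $e^2t=D^2$, integration over $[\tau_0,t]$ concludes the proof. \qed

{\sc Proof} (Theorem \ref{sharp}(ii)). Let $\alpha\ne2$ and take $h$ as in the proof of Theorem \ref{main}. The Euclidean derivatives of order $j=1,2$ of $\log a$ and $\log h$ are $O(|x|^{-j})$. Hence $|{\rm Ric}_g|_g+|\nabla_g^2W|_g/W\le Ca|x|^{-2}\asymp R^{-2}$, and Lemma \ref{LY} applies.

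Let $\alpha=2$ and $m\equiv1$. Then $g=g_0$, $R=\ell$ and $\jb x=\cosh\ell$. With $\Lambda=(N-2)^2/4$, a computation gives
\begin{equation}\label{cigar}
(\jb x^2\Delta+\Lambda)\big(\jb x^{\frac{2-N}2}H\big)=\jb x^{\frac{2-N}2}\Big(\Delta_{g_0}H-\frac{N^2-4}{4\cosh^2\ell}H\Big).
\end{equation}
Let $H(\ell)$ be the smooth radial function with $H(0)=1$ for which the right hand side vanishes. Then
$$(f^{N-1}H')'=\frac{N^2-4}{4\cosh^2\ell}f^{N-1}H.$$
So $f^{N-1}H'$ is increasing, and it is bounded by Gronwall's lemma. It follows that $H\asymp1+\ell$, that $H'$ is bounded, and that $H''$ and $H'f'/f$ decay exponentially. Thus $h=\jb x^{(2-N)/2}H$ is admissible with $b=1$ and $V=-\Lambda$, and $W=H^2$ satisfies $|\nabla_g^2W|\le C(1+\ell)^{-2}W$. Since ${\rm Ric}_g\ge0$, Lemma \ref{LY} applies. \qed

In this last case $p_\mu=e^{-\Lambda t}h(x)h(y)q$ for all $t>0$. We have therefore also proved the estimate for $m\equiv1$, $\alpha=2$, $t\ge1$ stated in the introduction.
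\medskip

{\sc Proof} (Theorem \ref{sharp}(iii)). For $\lambda\ge1$ set $x=\lambda z$ and $t=\lambda^{2-\alpha}\tau$. The operator becomes $L_\lambda=\varrho_\lambda^{-1}\Delta$, where
$$\varrho_\lambda=\frac{1+\frac12\cos\lambda|z|}{\lambda^{-\alpha}+|z|^\alpha}.$$
Its distance is $d_\lambda=\lambda^{\alpha/2-1}d$ and its kernel is $\lambda^{N-\alpha}p_\mu$.

Let $\ell_0=\int_1^2r^{-\alpha/2}dr$. The mean value of $(1+\frac12\cos)^{1/2}$ is less than $1$. Hence there are $c_*<1$ and small balls $E_1\subset\{\frac12<|z|<1\}$ and $E_2\subset\{2<|z|<3\}$, centred on the same ray, such that $d_\lambda\le c_*\ell_0$ on $E_1\times E_2$ for large $\lambda$. The conclusion of (i) would imply, for small $\tau$ and large $\lambda$,
\begin{equation}\label{contra}
(e^{\tau L_\lambda}\one_{E_1},\one_{E_2})_{L^2(\varrho_\lambda dz)}\ge c_\eps e^{-(1+\eps)c_*^2\ell_0^2/4\tau}.
\end{equation}

Fix $\tau\le1$ and put $\xi=\ell_0/2\tau$. Let $\psi$ be radial and nondecreasing, with $|\nabla\psi|^2=\xi^2|z|^{-\alpha}\one_\Omega$, where $\Omega=\{1<|z|<2\}$. As $\lambda\to\infty$, $\varrho_\lambda\to|z|^{-\alpha}$ weakly$^*$ in $L^\infty(\Omega)$. The set $\{u^2:\|u\|_{H^1(\Omega)}\le1\}$ is relatively compact in $L^1(\Omega)$. Therefore, for large $\lambda$ and all $u$,
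$$\int|\nabla\psi|^2u^2dz\le\int|\nabla u|^2dz+(\xi^2+1)\int u^2\varrho_\lambda dz.$$
We now use Davies' method \cite{Da}. With $u=e^\psi e^{\tau' L_\lambda}\one_{E_1}$ we have
$$\frac12\frac d{d\tau'}\|u\|^2=-\int|\nabla u|^2dz+\int|\nabla\psi|^2u^2dz\le(\xi^2+1)\|u\|^2.$$
So the left hand side of (\ref{contra}) is at most $Ce^{\xi^2\tau-\xi\ell_0}=Ce^{-\ell_0^2/4\tau}$, with $C$ independent of $\tau$ and $\lambda$. If $(1+\eps)c_*^2<1$, this contradicts (\ref{contra}) for small $\tau$. \qed

\begin{os}{\rm
The powers of $1+D$ in (\ref{model}) cannot be dropped under the assumptions of (ii). For $a=\jb x^4$ and $h=\jb x^{2-N}$, $V$ is constant and $L_h$ is the Laplacian of a round sphere. At antipodal points its kernel is known to be of order $t^{1/2-N}e^{-d^2/4t}$ as $t\to0$.}
\end{os}

\subsection{Large time estimates for $\alpha=2$}

In this subsection $\alpha=2$ and $\Lambda=(N-2)^2/4$. We assume that, for some $\delta>0$,
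\begin{equation}\label{short}
|m(x)-1|\le Cs(x)^{-2-\delta}.
\end{equation}
Any other limit of $m$ is reduced to $1$ by rescaling time. Since the error in (\ref{short}) is integrable with respect to $ds$, we have $d(x,y)=|s(x)-s(y)|+O(1)$.

\begin{teo}\label{crit}
Assume (\ref{short}). Then $\lambda_1=\kappa^2-\Lambda$ for some $\kappa\ge0$. For $0<\eps<1$ and $t\ge1$,
$$c_\eps F_-\le e^{\Lambda t}(\jb x\jb y)^{\frac{N-2}2}p_\mu(x,y,t)\le C_\eps F_+,$$
where $F_\pm$ are as follows.
\begin{itemize}
\item[(a)] If $\kappa=0$, there is $b\in\{0,1\}$, depending only on $m$, such that
$$F_\pm=t^{-\frac12}\Big(\frac{s(x)}{s(x)+\sqrt t}\cdot\frac{s(y)}{s(y)+\sqrt t}\Big)^be^{-(1\mp\eps)D^2/4}.$$
If $m\ge1$, then $\kappa=0$ and $b=1$.
\item[(b)] If $\kappa>0$, then, with $s_*=s(x)+s(y)$,
$$F_\pm=t^{-\frac12}e^{-(1\mp\eps)D^2/4}+e^{\kappa^2t-\kappa s_*}\one_{\{s_*\le(2-\eps)\kappa t\}}.$$
\end{itemize}
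\end{teo}

We use the variable $\sigma=\log|x|$ and the function $A=|x|^2/a$, which is $1+O(\sigma^{-2-\delta})$ as $\sigma\to\infty$. For $u=|x|^{(2-N)/2}U(\sigma,\theta)$,
\begin{equation}\label{cyl}
(L+\Lambda)u=A^{-1}|x|^{\frac{2-N}2}\big(U_{\sigma\sigma}+\Delta_\theta U+\Lambda(A-1)U\big).
\end{equation}

\begin{lem}\label{ground}
We have $\lambda_1=\kappa^2-\Lambda$ with $\kappa\ge0$.

If $\kappa=0$, there is an admissible $h$ with $b\in\{0,1\}$ and $Lh=-\Lambda h$. If $m\ge1$, then $\kappa=0$ and $b=1$.

If $\kappa>0$, then $\lambda_1$ has an eigenfunction $\phi\asymp\jb x^{(2-N)/2}e^{-\kappa s}$. Moreover there is an admissible $h$ with $b=0$ such that $V_0=(L+\Lambda)h/h$ is nonnegative and has compact support.
\end{lem}
{\sc Proof.} Testing the form on $|x|^{(2-N)/2}\chi(\sigma/n)$, with $\chi\in C_c^\infty(1,2)$ and $n\to\infty$, gives $\lambda_1\ge-\Lambda$. Hardy's inequality $\int|\nabla u|^2\ge\Lambda\int u^2|x|^{-2}$ and Rellich's theorem show that the essential spectrum lies in $(-\infty,-\Lambda]$. So, if $\kappa>0$, $\lambda_1$ has a positive eigenfunction $\phi$. If $\kappa=0$, let $\phi$ be a positive solution of $L\phi=\lambda_1\phi$, which exists by the Allegretto--Piepenbrink theorem.

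Let $H=|x|^{(N-2)/2}\phi$ and let $\bar H(\sigma)$ be its spherical mean. Harnack's inequality on dyadic annuli gives $H\asymp\bar H$. Averaging (\ref{cyl}) and using $H>0$, we get
$$\bar H''=\big(\kappa^2+O(\sigma^{-2-\delta})\big)\bar H.$$
By the classical asymptotic theory \cite[Chapter XI]{Ha}, $\bar H$ is asymptotic to a positive multiple of $1$ or $\sigma$ if $\kappa=0$, and of $e^{\kappa\sigma}$ or $e^{-\kappa\sigma}$ if $\kappa>0$. In the first case we take $h=\phi$. In the second, $\phi\in L^2_\mu$ excludes $e^{\kappa\sigma}$.

If $m\ge1$, then $A<1$ everywhere, and $\kappa=0$ by Hardy's inequality. By (\ref{cyl}), $\bar H$ is strictly convex on $\R$. Since it tends to $0$ at $-\infty$, it is unbounded, so $b=1$.

It remains to construct $h$ when $\kappa>0$. For large $\sigma$, the choices $U=1+\sigma^{-\delta/2}$ and $U=2-2\sigma^{-\delta/2}$ in (\ref{cyl}) give an ordered pair of sub- and supersolutions. Hence $(L+\Lambda)w=0$ has a solution $w\asymp|x|^{(2-N)/2}$ in some region $|x|>r_0$. The quotient $u=w/\phi$ tends to infinity as $|x|\to\infty$. Choose $M>\sup\{u:r_0+1\le|x|\le r_0+2\}$ and a smooth convex $\Theta$ with $\Theta=2M$ on $[0,M]$ and $\Theta(z)=z$ for $z\ge3M$. Put $h=\phi\,\Theta(u)$ for $|x|>r_0+1$ and $h=2M\phi$ elsewhere. For $|x|>r_0+1$,
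$$(L+\Lambda)h=\phi\big(a\Theta''(u)|\nabla u|^2+\kappa^2(\Theta(u)-u\Theta'(u))\big).$$
This is nonnegative, because $\Theta(z)-z\Theta'(z)$ decreases to $0$, and it vanishes for large $|x|$. Elsewhere $(L+\Lambda)h=\kappa^2h$. \qed

\begin{lem}\label{radial}
For $h$ as in Lemma \ref{ground}, $\eps>0$ and $t\ge1$ we have $q\ge c_\eps\Gamma e^{-(1+\eps)D^2/4}$.
\end{lem}
{\sc Proof.} Let $\eps<1/4$ and $s(x)\le s(y)$, and write $d=d(x,y)$. By (\ref{gauss}) we may assume that $D$, and hence $d$, is large in terms of $\eps$. Let $t'=(1-2\eps)t$ and
$$E_1=\{z:|\log|z|-s(x)-\eps d|<\sqrt{t'}\},\qquad E_2=\{z:|\log|z|-s(y)|<\sqrt{t'}\}.$$
By (\ref{gauss}) and doubling,
$$Q(\eps t)\one_{E_1}(x)\ge c_\eps e^{-C\eps D^2},\qquad q(\cdot,y,\eps t)\ge c_\eps/v(y,\sqrt t)\quad\text{on }E_2.$$

Both shells lie in the region $s(x)+\eps d/2\le\sigma\le s(x)+2d$. In this region $(L+\Lambda)h=0$, and $|z|^{(N-2)/2}h(z)$ varies at most by a factor $C/\eps$. Moreover $|A-1|\le\eps$ and $t\Lambda|A-1|\le C(\eps D)^{-2}\le1$ there.

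Let $z\in E_1$. Take the function of Lemma \ref{barrier} with $n=1$, $\eta=\eps$ and $\xi=(\log|z|-s(y))/\sqrt{t'}$, and put
$$U(\sigma,\tau)=w\big((\sigma-s(y))/\sqrt{t'},\,\tau/t'\big),\qquad0\le\tau\le t'.$$
By (\ref{cyl}), with $P=t'\Lambda(A-1)$, the function $e^{(2-N)\sigma/2}U/h$ is a subsolution for $L_h$. Since $|\xi|\le(1-2\eps)^{-1/2}D+C$, we obtain
$$Q(t')\one_{E_2}\ge c_\eps e^{-(1/4+C\eps)D^2}\quad\text{on }E_1.$$
The semigroup law combines the three estimates, and $\eps$ is arbitrary. \qed

{\sc Proof} (Theorem \ref{crit}). In case (a) we have $p_\mu=e^{-\Lambda t}h(x)h(y)q$. The result follows from (\ref{gauss}), Proposition \ref{prop} and Lemma \ref{radial}.

In case (b) let $k=e^{\Lambda t}p_\mu/(h(x)h(y))$, the kernel of $S(t)=e^{t(L_h+V_0)}$. The function $\psi=\phi/h\asymp e^{-\kappa s}$ satisfies $S(t)\psi=e^{\kappa^2t}\psi$. Duhamel's formula reads
\begin{equation}\label{duh}
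k(x,y,t)=q(x,y,t)+\int_0^t\!\!\int q(x,z,t-\tau)V_0(z)k(z,y,\tau)\,d\nu(z)\,d\tau,
\end{equation}
and it also holds with $q$ and $k$ interchanged in the integral. Let $B_0$ be a ball containing the support of $V_0$.

{\bf Lower bound.} Since $V_0\ge0$, we have $k\ge q$, and Lemma \ref{radial} gives the first term of $F_-$. For the second we use a Lyapunov function. Let $\beta=\eps\kappa/4$, $\omega=2\beta(\kappa-\beta)$ and $w=\jb x^{(2-N)/2-\kappa+\beta}\in D(L)$. At infinity
$$Lw/w\to\lambda_1-\beta(2\kappa-\beta)<\lambda_1-\omega,$$
so $Lw\le(\lambda_1-\omega)w+C\phi$. The semigroup $\Pi(t)=e^{-\lambda_1t}\phi^{-1}T(t)\phi$ preserves constants, and $u=w/\phi\asymp e^{\beta s}$ satisfies $\Pi(t)u\le e^{-\omega t}u+C$. Thus $\Pi(t)u(x)\le C$ for $t\ge s(x)/(2\kappa-2\beta)$. By Markov's inequality there is a fixed ball $B$ such that $\Pi(t)\one_B(x)\ge\frac12$ for these $t$.

The kernel of $\Pi(t)$ with respect to $\phi^2d\mu$ is $e^{-\kappa^2t}k/(\psi(x)\psi(y))$. It is symmetric, and at time $1$ it is bounded below on $B\times B$. By the semigroup law,
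$$k(x,y,t)\ge c\,e^{\kappa^2t}\psi(x)\psi(y)\qquad\text{for }t\ge1+\frac{s_*}{(2-\eps/2)\kappa}.$$
This covers the region $s_*\le(2-\eps)\kappa t$, except for a bounded set of $(x,y,t)$, on which Theorem \ref{main} applies.

{\bf Upper bound for $s_*\le(2-\eps)\kappa t$.} For $z$ in any fixed ball, Theorem \ref{main} gives $k(z,\cdot,1)\le C\psi$. Applying $S(\tau-1)$, we get
\begin{equation}\label{one}
k(z,y,\tau)\le Ce^{\kappa^2\tau}\psi(y)\qquad(\tau\ge1).
\end{equation}
By symmetry, this settles the case $d(y,B_0)\le1$. If $d(y,B_0)>1$ and $z\in B_0$, then (\ref{one}) also holds for $\tau\le1$, again by Theorem \ref{main}. Insert it in (\ref{duh}), and use $\psi\ge c$ on $B_0$ together with
$$\int_0^tQ(t-\tau)\big(V_0e^{\kappa^2\tau}\psi\big)\,d\tau=e^{\kappa^2t}\psi-Q(t)\psi\le e^{\kappa^2t}\psi.$$
We obtain $k\le q+Ce^{\kappa^2t}\psi(x)\psi(y)$, as required.

{\bf Upper bound for $s_*>(2-\eps)\kappa t$.} Let $\eta>0$ be small and put $\beta=s_*/((2-\eps)t)>\kappa$. The constants below do not depend on $\beta$. By (\ref{gauss}) there is $s_0=s_0(\eta)$ such that, for $z\in B_0$, $s(y)>s_0$ and all $\tau>0$,
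\begin{equation}\label{two}
q(z,y,\tau)\le Ce^{-(1-\eta)^2s(y)^2/4\tau}\le Ce^{\beta^2\tau-\beta(1-\eta)s(y)}.
\end{equation}
If $s_*\le s_0/\eta$, then $t$ is bounded and Theorem \ref{main} applies. So we may assume $s_*>s_0/\eta$ and $s(y)\ge s(x)$, whence $s(y)>s_0$.

Since $V_0\le C\psi$, we have $S(\tau)V_0\le Ce^{\kappa^2\tau}$. The second form of (\ref{duh}) and (\ref{two}) give, for all $z\in\R^N$ and $\tau>0$,
\begin{equation}\label{three}
k(z,y,\tau)\le q(z,y,\tau)+C\tau e^{\beta^2\tau-\beta(1-\eta)s(y)}.
\end{equation}
If $s(x)\le s_0$, then $s(y)\ge(1-\eta)s_*$, and we use (\ref{three}) with $z=x$. If $s(x)>s_0$, we insert (\ref{three}) in (\ref{duh}) and use (\ref{two}) for both $x$ and $y$. In either case
$$k(x,y,t)\le q(x,y,t)+Ct^2e^{\beta^2t-\beta(1-2\eta)s_*}.$$
For small $\eta$ the exponent is
$$-\frac{s_*^2}{4t}\Big(1-\frac{\eps^2}{(2-\eps)^2}-\frac{8\eta}{2-\eps}\Big)\le-(1-\eps^2)\frac{s_*^2}{4t}.$$
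Since $d(x,y)\le s_*+C$ and $s_*^2/t\ge\kappa^2t$, the last term is at most $C_\eps t^{-1/2}e^{-(1-\eps)D^2/4}$. By (\ref{gauss}), so is $q$. \qed

\begin{os}\label{examples}{\rm
All the cases of Theorem \ref{crit} occur. For $0\le\kappa<(N-2)/2$ put $\beta=(N-2)/2+\kappa$ and
$$\frac1a=\jb x^{-2}+\frac{\beta+2}{N-2-\beta}\jb x^{-4}.$$
Then $L\jb x^{-\beta}=(\kappa^2-\Lambda)\jb x^{-\beta}$. This gives case (b) if $\kappa>0$, and case (a) with $b=0$ if $\kappa=0$. The latter is the example of \cite{BGV}.

The theorem is false for $\delta=0$. Given $b>-\frac12$, let $h=\jb x^{(2-N)/2}(M+\log\jb x)^b$ and $a=-\Lambda h/\Delta h$. By (\ref{cigar}), for large $M$ the corresponding $m$ is smooth, bounded above and away from zero, and $m=1+O(s^{-2})$. Proposition \ref{prop} gives $p_\mu(0,0,t)\asymp e^{-\Lambda t}t^{-b-1/2}$ for $t\ge1$. Thus every negative power of $t$ occurs, whereas (a) allows only $t^{-1/2}$ and $t^{-3/2}$.}
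\end{os}

\section{Some consequences}

Throughout this section $\alpha>2$ and $m$ is only measurable. We first list all the valid estimates of the type (\ref{ms1}), (\ref{ms2}).

\begin{cor}
The bound $p_\mu(x,y,t)\le Ct^{-\beta}(\jb x\jb y)^{-b}$ holds for all $x,y\in\R^N$ and $t\le1$ if and only if
$$b\le N-2\qquad\text{and}\qquad\beta\ge\max\Big\{\frac N2,\frac{2b+\alpha-N}{\alpha-2}\Big\}.$$
\end{cor}
{\sc Proof.} By Theorem \ref{main} the bound is equivalent to $t^{-N/2}\Phi(x,t)^2\le Ct^{-\beta}\jb x^{-2b}$. In each of the regions $t\le\rho^2\le1$ and $\rho^2\le t\le1$, both sides are comparable to monomials in $t$ and $\rho$. It is therefore enough to test the inequality on the curves $t=1$, $\rho=1$ and $t=\rho^2$. These give the three conditions. \qed

The choices $b=\alpha(N-2)/4$ and $b=N-2$ give (\ref{ms1}), for $t\le1$, and (\ref{ms2}). In particular (\ref{ms1}) fails for $\alpha>4$.

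Let $0>\lambda_1>\lambda_2\ge\dots$ be the eigenvalues of $L$, with eigenfunctions $\phi_n$ orthonormal in $L^2_\mu$. The next result contains the pointwise bounds on the $\phi_n$ obtained in \cite[Section 3]{MS}, and it is two-sided.

\begin{cor}
For all $x\in\R^N$ and $\lambda\ge|\lambda_1|$,
$$\sum_{|\lambda_n|\le\lambda}\phi_n(x)^2\asymp\lambda^{\frac N2}\jb x^{4-2N}\Big(\jb x^{1-\frac\alpha2}+\lambda^{-\frac12}\Big)^{\frac{(N-2)(\alpha-4)}{\alpha-2}}.$$
\end{cor}
{\sc Proof.} Call the sum $E(\lambda)$ and let $P(t)=p_\mu(x,x,t)=\sum_ne^{\lambda_nt}\phi_n(x)^2$. By Theorem \ref{main} the right hand side is comparable to $P(1/\lambda)$, and $P(t/2)\le C_0P(t)$ for $t\le1$. The upper bound follows from $E(\lambda)\le eP(1/\lambda)$. Choose $M\ge1$ with $C_0e^{-M/2}\le\frac12$. For $\lambda\ge M$,
$$P(M/\lambda)\le E(\lambda)+e^{-M/2}P(M/2\lambda)\le E(\lambda)+\tfrac12P(M/\lambda),$$
so $E(\lambda)\ge cP(1/\lambda)$. For $|\lambda_1|\le\lambda\le M$ it suffices to use $\phi_1^2\asymp\jb x^{4-2N}$. \qed

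\section*{Appendix: weighted Poincar\'e inequalities}
\setcounter{lem}{0}
\renewcommand{\thelem}{A.\arabic{lem}}

We prove here the inequalities used in Proposition \ref{prop}. The division of balls into remote and anchored ones is taken from \cite{GS}. Balls and gradients refer to $g_0$.

\begin{prop}\label{poincare}
Let $d\nu=W\,d{\rm vol}_{g_0}$, where $W=(1+\ell)^\beta$ with $\beta>-N$ on Euclidean space, $W=(1+\ell)^\beta$ with $\beta>-1$ on the cigar, and $W=\ell^\beta$ with $\beta>-N$ on the sphere. Then $\nu(B(x,r))$ is comparable, respectively, to
$$r^N(1+\ell(x)+r)^\beta,\qquad\min\{r^N,r\}(1+\ell(x)+r)^\beta,\qquad r^N(\ell(x)+r)^\beta\quad(r\le\pi).$$
In particular $\nu$ is doubling. For every Lipschitz function $u$ and every ball,
$$\inf_{c\in\R}\int_{B(x,r)}|u-c|^2d\nu\le Cr^2\int_{B(x,5r)}|\nabla u|^2d\nu.$$
\end{prop}
{\sc Proof.} If $\ell(x)\ge2r$, then $W\asymp W(x)$ on $B(x,r)$. The volume estimate is then immediate, and the inequality follows from Buser's Poincar\'e inequality \cite{Bu} for manifolds with nonnegative Ricci curvature.

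If $\ell(x)<2r$, then $B(x,r)\subset B(o,3r)\subset B(x,5r)$. In polar coordinates $d\nu=w(\ell)\,d\ell\,d\theta$, with $w=Wf^{N-1}$. Integrating $w$ gives the upper volume bound. The lower bound holds because $B(x,r)$ contains a ball of radius $cr$ on which $\ell\asymp r$.

It remains to prove the Poincar\'e inequality on $B(o,R)$. Let $\bar u(\ell)$ be the spherical mean of $u$. The Poincar\'e inequality on $S^{N-1}$ and $f(\ell)\le R$ give
$$\int_{B(o,R)}|u-\bar u|^2d\nu\le CR^2\int_{B(o,R)}|\nabla u|^2d\nu.$$
On the sphere assume for the moment that $R\le\pi/2$. The conditions on $\beta$ imply that $J(\ell)=\int_0^\ell w\le C\ell\,w(\ell)$. With $U=\bar u-\bar u(R)$,
$$\int_0^RU^2w\,d\ell=-2\int_0^RUU'J\,d\ell\le CR\Big(\int_0^RU^2w\,d\ell\Big)^{\frac12}\Big(\int_0^R|U'|^2w\,d\ell\Big)^{\frac12}.$$
Since $\int_0^R|U'|^2w\,d\ell\le C\int_{B(o,R)}|\nabla u|^2d\nu$, the inequality follows.

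For $\pi/2<R\le\pi$ on the sphere, take $U=\bar u-\bar u(\pi/2)$. Argue as above on $(0,\pi/2)$, and in the same way on $(\pi/2,R)$, using there $\int_\ell^Rw\le Cw(\ell)$. \qed

\end{document}
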